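\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremX}{Theorem}
\renewcommand{\thetheoremX}{\Alph{theoremX}}
\newtheorem{corollaryX}[theoremX]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\arraystretch}{1.25}

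\title{Short proofs of the structure theorems for quasirandom groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a finite group $G$ $\varepsilon$-quasirandom if it has no nontrivial irreducible complex representation of degree less than $|G|^\varepsilon$.
We give shorter proofs of the two main theorems of Barbieri and Sabatini on these groups.
The structure theorem is obtained in a slightly stronger form, and its converse half becomes elementary.
The classification for $\varepsilon=\frac15$ is obtained without induction or computer search, and with one correction: a certain extension need not split.
\end{abstract}

\maketitle

\section{Introduction}

Roughly speaking, a finite group is \emph{quasirandom} when it has no nontrivial complex representation of small degree.
The name is due to Gowers \cite{Gow08}.
The property underlies the multiplicity argument of Sarnak and Xue \cite{SX91}, and through it the expander construction of Bourgain and Gamburd \cite{BG08}.
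Nikolov and Pyber \cite{NP11} showed that it is polynomially equivalent to the absence of proper subgroups of small index.
In questions of expansion, ``small'' is measured against a fixed power of the order of the group.

\begin{definition}
For $\varepsilon>0$, a nontrivial finite group $G$ is \emph{$\varepsilon$-quasirandom} if none of its nontrivial irreducible complex representations has degree less than $|G|^\varepsilon$.
\end{definition}

Barbieri and Sabatini \cite{BS25} described these groups, and their description has since been applied to expansion and diameter problems \cite{Sab26}.
Our purpose is to simplify the proofs of both their main theorems.
The first concerns large groups and the solvable radical $\Sol(G)$.

\begin{theoremX}\label{thm:A}
Let $\varepsilon>0$.
Every $\varepsilon$-quasirandom group $G$ satisfies $|G/\Sol(G)|\geq|G|^{2\varepsilon}$.
Once $|G|$ exceeds a bound depending on $\varepsilon$, the group $G/\Sol(G)$ is a direct product of fewer than $1/(2\varepsilon)$ simple groups of Lie type, each of rank less than $4/\varepsilon$.

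In the other direction, if $G$ is perfect and $G/\Sol(G)$ is an $\varepsilon$-quasirandom group of order at least $|G|^\varepsilon$, then $G$ is $\frac{\varepsilon^2}{2}$-quasirandom.
\end{theoremX}

This contains \cite[Theorem A]{BS25}, where the converse has exponent $\varepsilon^2/3$ and requires $|G|$ to be large.
The second theorem applies to groups of every order.

\begin{theoremX}\label{thm:B}
Every $\frac15$-quasirandom group $G$ is of one of the following types:
\begin{enumerate}
\item[$(a)$] $G\cong\F_3^3\rtimes\SL_3(3)$;
\item[$(b)$] $G$ is perfect, and $G/\Z(G)$ is an extension of the natural module $\F_q^4$ by $\Sp_4(q)$, where $q=2^f$ and $f\geq6$;
\item[$(c)$] $G$ is quasisimple.
\end{enumerate}
\end{theoremX}

There is one difference from \cite[Theorem B]{BS25}, where the extension in $(b)$ is written as a semidirect product.
Read literally, that statement is false.
The argument given there determines the module but does not address splitting, and Example \ref{ex:nonsplit} gives a nonsplit $\frac15$-quasirandom extension for every $f\geq6$.
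The two corollaries in \cite{BS25} are unaffected.

\begin{corollaryX}\label{cor:C}
A $\frac3{14}$-quasirandom group is necessarily quasisimple.
\end{corollaryX}

\begin{corollaryX}\label{cor:D}
A group is $\frac13$-quasirandom if and only if it is $J_1$ or $O'N$.
\end{corollaryX}

Let us say what is simpler here.
In \cite{BS25}, the converse in Theorem \ref{thm:A} is deduced from \cite[Lemma 4.10]{EMPS}.
That lemma rests on the Jordan-type theorem of \cite{NP11}, and so on the structure of primitive linear groups and the Classification of the Finite Simple Groups.
We replace all of this by Proposition \ref{prop:radical}, whose proof just conjugates matrices.
For the direct half, we let $G$ permute the factors of a single minimal normal subgroup.
Theorem \ref{thm:B} is proved in \cite{BS25} through a minimal counterexample, whose quotients may themselves be of type $(a)$ or $(b)$, together with a computer search among perfect groups.
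We instead identify a minimal nonquasisimple quotient of $G$, and observe that the kernel is too small to be noncentral.
The Classification is still needed, except in the converse half of Theorem \ref{thm:A}.
It enters through the Schreier conjecture and standard data on simple groups.

Two counting ideas are taken from \cite{BS25}: the lower bound $60^k$ for the order of a product of $k$ nonabelian simple groups, and the comparison between the room left for an abelian chief factor and the size of the smallest module.
Lemma \ref{lem:perm} is a weak form of known results \cite{EP88,BS25}.
The permutation action in Proposition \ref{prop:radical} plays the role of the action on a subgroup of symplectic type in \cite{NP11}; see also \cite{FT78} for a related classification-free comparison of degrees.
Gr\"un's lemma is used to find noncentral abelian normal subgroups in \cite{Sab26} as well.

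Section \ref{sec2} contains the tools.
Section \ref{sec3} shows that the groups in $(a)$ and $(b)$ occur and constructs the nonsplit example; it is not needed for the proofs, which are in Section \ref{sec4}.
The Appendix records the character degrees that we use.

\section{Preliminaries}\label{sec2}

\subsection{Minimal degree of a nontrivial representation}

All groups are finite.
For $G\neq1$, write $\D_0(G)$ for the least degree of a nontrivial complex representation of $G$.
We have $\D_0(G)^2<|G|$, and $\D_0(G)>1$ exactly when $G$ is perfect.
Passing to a nontrivial quotient cannot decrease $\D_0$.
Finally, the permutation module modulo the constants shows that
\begin{equation}\label{eq:action}
\D_0(G)<m\qquad\text{whenever $G$ acts nontrivially on $m$ points.}
\end{equation}

\begin{lemma}\label{lem:perm}
If $Q$ is a nontrivial quotient of a subgroup $P$ of $\Sym(m)$, then $\D_0(Q)<m$.
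\end{lemma}

\begin{proof}
Let $Q_i$ be the image in $Q$ of the pointwise stabilizer in $P$ of $\{1,\dots,i\}$.
In the chain $Q=Q_0\geq Q_1\geq\dots\geq Q_m=1$, every index is at most $m$.
Apply \eqref{eq:action} to the cosets of the first term different from $Q$.
\end{proof}

\subsection{Perfect and quasisimple groups}

A perfect group $G$ is \emph{quasisimple} if $G/\Z(G)$ is simple.

\begin{lemma}[Gr\"un]\label{lem:grun}
If $G$ is perfect and $N\leq\Z(G)$, then $\Z(G/N)=\Z(G)/N$.
In particular $G/\Z(G)$ has trivial center, and if $G/N$ is quasisimple then so is $G$.
\end{lemma}

\begin{proof}
If $gN$ is central in $G/N$, then $x\mapsto[g,x]$ is a homomorphism from $G$ to the abelian group $N$, so it is trivial.
\end{proof}

\begin{proposition}\label{prop:radical}
If $G\neq1$ is perfect, then $\D_0(G/\Sol(G))<\D_0(G)^2$.
\end{proposition}

\begin{proof}
Let $\rho$ be an irreducible representation of degree $n=\D_0(G)>1$, and put $P=\rho(G)/\Z(\rho(G))$.
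Then $P\neq1$, and $\Z(P)=1$ by Lemma \ref{lem:grun}.
By Schur's lemma, $P$ acts faithfully by conjugation on the space $M$ of complex $n\times n$ matrices.

If $\Sol(P)=1$, then $P$ is a quotient of $G/\Sol(G)$, and the matrices of trace zero afford a nontrivial representation of degree $n^2-1$.

Otherwise $P$ has an abelian normal subgroup $A\neq1$.
Decompose $M$ into the common eigenspaces of $A$.
There are at most $n^2$ of them, and $P$ permutes them.
An element that fixes each eigenspace commutes with $A$, because $A$ acts on each by scalars.
Since $\Z(P)=1$, the induced permutation group is therefore nontrivial.
Let $Q$ be a simple quotient of it.
As $G$ is perfect, $Q$ is nonabelian, so it is a quotient of $G/\Sol(G)$.
By Lemma \ref{lem:perm}, $\D_0(G/\Sol(G))\leq\D_0(Q)<n^2$.
\end{proof}

The next lemma uses the Schreier conjecture, a consequence of the Classification: $\Out(T)$ is solvable for every simple group $T$.
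Note that its hypotheses on $G$ pass to nontrivial quotients.

\begin{lemma}\label{lem:factor}
Let $G$ be perfect with $|G|\leq60^{\D_0(G)}$.
Then every nonabelian minimal normal subgroup $T$ of $G$ is simple, and $G=T\times\C_G(T)$.
\end{lemma}

\begin{proof}
The group $T$ is a product of $k$ nonabelian simple factors, permuted transitively by $G$.
From $60^k\leq|G|$ we get $k\leq\D_0(G)$, so $k=1$ by \eqref{eq:action}.
The perfect group $G/T\C_G(T)$ embeds in $\Out(T)$, and hence is trivial.
\end{proof}

\subsection{Linear and projective representations}

This subsection is needed only for Theorem \ref{thm:B}.
The following lemma is read off from known character degrees; the verification is in the Appendix.

\begin{lemma}\label{lem:list}
A nonabelian simple group $L$ with $|L|<\D_0(L)^4$ appears in Table \ref{tab:lie} or Table \ref{tab:small}.
In both tables, $\D_0(L)\leq d$ and $d^5/|L|<b$.
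Every nonabelian simple group satisfies $|L|>\D_0(L)^{5/2}$, and all except $J_1$ and $O'N$ satisfy $|L|>\D_0(L)^3$.
\end{lemma}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$L$ & $|L|$ & $d$ & $b$ & $e$ & $n$\\
\hline\hline
$\PSL_2(q)$, $q\geq8$ even & $q(q^2-1)$ & $q-1$ & $q^2$ & $q-1$ & $2$\\
$\PSL_2(q)$, $q\geq7$ odd, $q\neq9$ & $\frac12q(q^2-1)$ & $\frac12(q+1)$ & $\frac18q^2$ & $\frac12(q-1)$ & $2$\\
$\PSL_3(q)$, $q\geq3$ & $\frac{q^3(q^2-1)(q^3-1)}{(3,q-1)}$ & $q^2+q$ & $q^4$ & $q^2-1$ & $3$\\
$\PSU_3(q)$, $q\geq3$ & $\frac{q^3(q^2-1)(q^3+1)}{(3,q+1)}$ & $q^2-q$ & $q^3$ & $q^2-q$ & $3$\\
$\Sp_4(q)$, $q\geq4$ even & $q^4(q^2-1)(q^4-1)$ & $\frac12q(q-1)^2$ & $\frac1{32}q^5$ & $\frac12q(q-1)^2$ & $4$\\
$G_2(q)$, $q=3^f\geq9$ & $q^6(q^2-1)(q^6-1)$ & $q^4+q^2+1$ & $q^7$ & $q^3-q$ & $7$\\
${}^2B_2(q)$, $q\geq8$ & $q^2(q-1)(q^2+1)$ & $(q-1)\sqrt{q/2}$ & $q^{5/2}$ & $q$ & $4$\\
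${}^2G_2(q)$, $q\geq27$ & $q^3(q-1)(q^3+1)$ & $q^2-q+1$ & $q^3$ & $q^2-q$ & $7$\\
\hline
\end{tabular}
\medskip
\caption{The infinite families. For $\PSL_3(4)$, read $e=4$.}\label{tab:lie}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|cccccc|}
\hline
$L$ & $\Alt(5)$ & $\Alt(6)$ & $M_{11}$ & $J_1$ & $J_3$ & $O'N$\\
\hline\hline
$|L|$ & $60$ & $360$ & $7\,920$ & $175\,560$ & $50\,232\,960$ & $460\,815\,505\,920$\\
$d=\D_0(L)$ & $3$ & $5$ & $10$ & $56$ & $85$ & $10\,944$\\
$b$ & $5$ & $9$ & $13$ & $3\,138$ & $89$ & $2^{29}$\\
\hline
\end{tabular}
\medskip
\caption{The six remaining groups.}\label{tab:small}
\end{table}

The last two columns of Table \ref{tab:lie} record two further published facts.
Outside the defining characteristic, every nontrivial projective representation of $L$ has degree at least $e$ (Landazuri and Seitz \cite{LS74}; see \cite[\S5.3]{KL90}).
In the defining characteristic, the least such degree is $n$, and for $\SL_3(q)$ and $\Sp_4(q)$ the irreducible modules of dimension $n$ are the twists of the natural module by automorphisms \cite[\S5.4]{KL90}.
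Since our modules need not be defined over $\F_q$, we need the following standard consequence of Steinberg's tensor product theorem.

\begin{lemma}\label{lem:natural}
Let $H$ be quasisimple with $L=H/\Z(H)$ in Table \ref{tab:lie}, where $q=p^f$ and $p$ is prime.
Let $V$ be a nontrivial irreducible $\F_pH$-module.
Then $|V|\geq q^n$.
If $L$ is $\PSL_3(q)$ or $\Sp_4(q)$ and $|V|<q^{n+1}$, then $H$ acts on $V$ as $\SL_3(q)$ or $\Sp_4(q)$ acts on its natural module.
\end{lemma}

\begin{proof}
The exceptional part of the Schur multiplier of $L$ is a $p$-group \cite[\S5.1]{KL90}, so $V$ is a module for the simply connected group of the same type.
Over $\overline{\F}_p$, it is the direct sum of the distinct Frobenius twists of an irreducible module $W$; say there are $a$ of them.
By Steinberg's theorem \cite[\S5.4]{KL90}, $W$ is uniquely a tensor product $\bigotimes_{i=0}^{f-1}W_i^{(p^i)}$ of twisted restricted modules.
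A Frobenius twist shifts the set $I=\{i:W_i\text{ is nontrivial}\}$ by $1$ modulo $f$.
So $I$ is invariant under the shift by $a$, and $k=|I|$ satisfies $ak\geq f$.
Hence
\[
\dim_{\F_p}V=a\dim W\geq an^k\geq f\,\frac{n^k}{k}\geq fn .
\]
If $n\geq3$ and $k\geq2$, then $n^k/k\geq n+1$.
Thus for $n\geq3$ the inequality $|V|<q^{n+1}$ forces $k=1$, then $a\geq f$, and then $\dim W=n$.
\end{proof}

\begin{proposition}\label{prop:module}
Let $H$ be quasisimple, and let $V$ be a nontrivial irreducible $\F_pH$-module with $|H||V|\leq\D_0(H)^5$.
Then $H$ is $\SL_3(3)$ or $\Sp_4(2^f)$ with $f\geq6$, and $V$ is the natural module, up to an automorphism of $H$.
\end{proposition}

\begin{proof}
Let $L=H/\Z(H)$.
By \eqref{eq:action} we have $|V|>\D_0(H)$, so $|L|<\D_0(H)^4\leq\D_0(L)^4$.
Thus $L$ is in one of the two tables, and $|V|<b$.
Note also that $|L|$ divides $|\GL(V)|$.

\smallskip\noindent\textsc{Table \ref{tab:small}.}
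For the first three groups, $|V|\leq12$.
Then $\GL(V)$ is abelian or one of $\GL_2(2)$, $\GL_3(2)$, $\GL_2(3)$, whose orders are prime to $5$.
This is impossible.
By \cite{Jan05}, a nontrivial module for a covering group of $J_3$ or $O'N$ has dimension at least $9$ or $45$ respectively.
For $J_1$ the dimension is at least $20$, except that it can be $7$ when $p=11$.
In each case $|V|>b$, a contradiction.

\smallskip\noindent\textsc{Table \ref{tab:lie}, $p\nmid q$.}
Here $|V|\geq2^e$, and $2^e\geq b$ in every row, with the single exception of $\PSL_3(4)$.
For that group $p$ is odd and $p^4\leq|V|<256$, so $V$ is $\F_3^4$ or $\F_3^5$.
But $7$ divides $|L|$ and does not divide $|\GL_5(3)|$.

\smallskip\noindent\textsc{Table \ref{tab:lie}, $p\mid q$.}
Lemma \ref{lem:natural} gives $q^n\leq|V|<b$.
This leaves only $\PSL_3(q)$ and $\Sp_4(q)$.
For both we have $b\leq q^{n+1}$, so $V$ is the natural module.
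In the linear case, $q^3|\SL_3(q)|\leq(q^2+q)^5$, that is,
\begin{equation}\label{eq:L3}
\frac{(q+1)^4}{q(q-1)(q^3-1)}\geq1 .
\end{equation}
The left side decreases with $q$ and equals $625/756$ at $q=4$, so $q=3$.
In the symplectic case, $q^4<q^5/32$, so $q\geq64$.
These groups have trivial Schur multiplier \cite[\S5.1]{KL90}, so $H=L$.
\end{proof}

\section{Quasirandom groups of affine type}\label{sec3}

Let $K$ be $\SL_3(3)$, or $\Sp_4(q)$ with $q\geq4$ even, and let $E$ be any extension of the natural module $V$ by $K$.
Since $K$ is transitive on the nontrivial linear characters of $V$, Clifford's theorem shows that an irreducible representation of $E$ which is nontrivial on $V$ has degree at least $|V|-1\geq\D_0(K)$.
Therefore $\D_0(E)=\D_0(K)$.
This argument is given in \cite{BS25} for split extensions, but it does not use the splitting.

For $K=\SL_3(3)$ we get $\D_0(E)^5=12^5>151\,632=|E|$.
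For $K=\Sp_4(q)$ with $q\geq64$ we get
\[
\D_0(E)^5=\tfrac1{32}\,q^5(q-1)^{10}\geq\tfrac1{32}\,q^{14}(q-10)>q^{14}>|E| .
\]
So all these groups are $\frac15$-quasirandom.

We now show that the symplectic extension need not split.
Over $\F_2$ this is a result of Griess \cite{Gri73}, and a construction from $\Sp_{2g}(\mathbb{Z}/4\mathbb{Z})$ close to the one below is in \cite{BCRR18}.
We make no claim that the extension itself is new.

\begin{example}\label{ex:nonsplit}
Let $q=2^f\geq8$, and let $R$ be the Galois ring of characteristic $4$ with $R/2R=\F_q$.
Write $B$ for the standard alternating form, both on $R^4$ and on $V=\F_q^4$.
Reduction $\Sp_4(R)\to\Sp_4(q)$ is onto, because transvections lift.
Its kernel $U$ consists of the matrices $1+2X$, with $X$ taken over $\F_q$, for which the form $B(Xu,v)$ is symmetric.
For such an $X$, the map $v\mapsto\sqrt{B(Xv,v)}$ is $\F_q$-linear.
So there is a unique $\varphi(X)\in V$ with
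\[
B(Xv,v)=B(\varphi(X),v)^2\qquad\text{for all }v\in V .
\]
This defines an $\Sp_4(q)$-equivariant homomorphism $\varphi\colon U\to V$.
It is onto, since it sends the map $v\mapsto aB(v,u)u$ to $\sqrt a\,u$.
Hence $E=\Sp_4(R)/\ker\varphi$ is an extension of the natural module by $\Sp_4(q)$.

Fix a nonzero $u\in V$ and a lift $\tilde u\in R^4$.
For $a\in\F_q^\times$ choose a lift $\tilde a\in R$, and let $t_a\in E$ be the image of $v\mapsto v+\tilde aB(v,\tilde u)\tilde u$.
The elements $t_a$ commute, and $t_a^2=\sqrt a\,u\in V$.
A complement to $V$ would contain commuting involutions $w_at_a$, with $w_a\in V$.
The relation $(w_at_a)^2=1$ says that $aB(w_a,u)=\sqrt a$.
Commutation with $w_1t_1$ says that $B(w_a,u)=aB(w_1,u)=a$.
Together these give $a^3=1$ for every $a\in\F_q^\times$, which is false.

So $E$ does not split over $V=O_2(E)$.
As $\Z(E)=1$, it is not a central extension of $\F_q^4\rtimes\Sp_4(q)$.
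Yet it is $\frac15$-quasirandom when $q\geq64$.
\end{example}

\section{Proof of the main theorems}\label{sec4}

\subsection{Proof of Theorem \ref{thm:A}}

For the converse half, Proposition \ref{prop:radical} gives
\[
\D_0(G)^2>\D_0(G/\Sol(G))\geq|G/\Sol(G)|^\varepsilon\geq|G|^{\varepsilon^2}.
\]

Now let $G$ be $\varepsilon$-quasirandom, and put $D=\D_0(G)\geq|G|^\varepsilon>1$.
Then $G$ is perfect, and each nontrivial quotient of $G$ has order greater than $D^2\geq|G|^{2\varepsilon}$.
This applies in particular to $X=G/\Sol(G)$, and it shows that $\varepsilon<\frac12$.

If $|G|$ is large, then so is $D$, and $|G|\leq D^{1/\varepsilon}\leq60^D$.
By Lemma \ref{lem:factor}, a minimal normal subgroup of $X$ is a simple direct factor.
Its complement is again a quotient of $G$ with trivial solvable radical.
Repeating the argument, we find that $X$ is a direct product of nonabelian simple groups.

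Each factor $T$ is a quotient of $G$, so $|T|>|G|^{2\varepsilon}$ and $\D_0(T)\geq|T|^\varepsilon$.
The first inequality shows that there are fewer than $1/(2\varepsilon)$ factors.
It also shows that $|T|$ is large, so $T$ is not sporadic or the Tits group.
Nor is $T$ alternating, since $\D_0(\Alt(m))<m<(m!/2)^\varepsilon$ for large $m$.
Exceptional groups of Lie type have rank at most $8<4/\varepsilon$.
Finally, let $T$ be classical of untwisted rank $\ell$ over $\F_q$.
It acts on fewer than $q^{2\ell+2}$ projective points, and it has a unipotent subgroup of order at least $q^{\ell(\ell+1)/2}$.
By \eqref{eq:action}, $\varepsilon\ell(\ell+1)/2<2\ell+2$, that is, $\ell<4/\varepsilon$. \qed

\subsection{Proof of Theorem \ref{thm:B}}

Put $D=\D_0(G)$, so that $|G|\leq D^5$ and $G$ is perfect.
Suppose that $G$ is not quasisimple.
Choose a proper normal subgroup $N$, maximal subject to $X=G/N$ not being quasisimple, and let $V$ be a minimal normal subgroup of $X$.
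Since $X$ is perfect and not quasisimple, $V\neq X$.
By the choice of $N$, the group $H=X/V$ is quasisimple.
Let $L=H/\Z(H)$.

Suppose that $V$ is nonabelian.
Since $D^5\leq60^D$, Lemma \ref{lem:factor} shows that $V$ is a simple direct factor of $X$.
Then $V$ and $L$ are both simple quotients of $G$, so each has order greater than $D^{5/2}$ by Lemma \ref{lem:list}.
This contradicts $|V||L|\leq D^5$.

Thus $V$ is abelian, and it is not central in $X$ by Lemma \ref{lem:grun}.
So $V$ is a nontrivial irreducible $H$-module over a prime field, and $|H||V|\leq D^5\leq\D_0(H)^5$.
Proposition \ref{prop:module} leaves two possibilities.

If $H=\SL_3(3)$ and $V=\F_3^3$, then $|N|\leq12^5/151\,632<2$, so $G=X$.
The extension splits, because $H^2(\SL_3(3),\F_3^3)=0$ by a result of Sah (see \cite{Gri76}).
This is case $(a)$.

If $H=\Sp_4(q)$ and $V=\F_q^4$, with $q=2^f\geq64$, then $D<q^3$ and $|X|>q^{12}>D^4$.
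Hence $|N|<D$, and by \eqref{eq:action} the conjugation action of $G$ on $N$ is trivial.
As $\Z(X)=1$, we conclude that $N=\Z(G)$.
This is case $(b)$. \qed

\begin{proof}[Proof of Corollaries \ref{cor:C} and \ref{cor:D}]
In case $(a)$ we have $12^{14}<151\,632^3$.
In case $(b)$ we have $\D_0(G)<q^3/2$ and $|G|>q^{14}/2$.
So $\D_0(G)^{14}<|G|^3$ in both cases, which proves Corollary \ref{cor:C}.
A $\frac13$-quasirandom group $G$ is therefore quasisimple, and its simple quotient $L$ is $J_1$ or $O'N$ by Lemma \ref{lem:list}.
For both groups, Table \ref{tab:small} gives $1<\D_0(L)^3/|L|<3$.
So both are $\frac13$-quasirandom, and $|\Z(G)|<3$.
Their Schur multipliers have orders $1$ and $3$ \cite{ATLAS}, so $G=L$.
\end{proof}

\appendix
\section{Small character degrees of finite simple groups}

We verify Lemma \ref{lem:list}.
For the groups of Lie type, only upper bounds on $\D_0(L)$ are needed.
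The simple classical groups have nontrivial irreducible characters of the following degrees \cite{TZ96}, \cite[\S13.8]{Car85}:
\begin{gather*}
\PSL_n(q),\ n\geq3\colon\ \frac{q^n-q}{q-1};\qquad
\PSU_n(q),\ n\geq3\colon\ \frac{q^n+(-1)^nq}{q+1};\\
\PSp_{2n}(q),\ q\text{ odd},\ n\geq1\colon\ \text{one of }\frac{q^n\pm1}{2};\qquad
\PSL_2(q),\ q\text{ even}\colon\ q-1;\\
\PSp_{2n}(q)\text{ and }\Omega_{2n+1}(q),\ n\geq2\colon\ \frac{(q^n-1)(q^n-q)}{2(q+1)};\qquad
\mathrm{P}\Omega^{\pm}_{2n}(q),\ n\geq4\colon\ \frac{(q^n\mp1)(q^{n-1}\pm q)}{q^2-1}.
\end{gather*}
The smallest degrees of the exceptional groups are listed in \cite{Lub01}.
These data give the columns $d$ of Tables \ref{tab:lie} and \ref{tab:rest}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c||l|c|c|}
\hline
$L$ & $m$ & $d$ & $L$ & $m$ & $d$\\
\hline\hline
$\PSL_4(q)$, $q\geq4$ & $15$ & $\frac43q^3$ & $G_2(q)$, $q\geq4$, $3\nmid q$ & $14$ & $q^3+1$\\
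$\PSL_n(q)$, $n\geq5$ & $n^2-1$ & $q^n$ & ${}^3D_4(q)$ & $28$ & $q^5$\\
$\PSU_n(q)$, $n\geq4$ & $n^2-1$ & $q^{n-1}$ & ${}^2F_4(q)$, $q\geq8$ & $26$ & $q^6$\\
$\PSp_{2n}(q)$, $n\geq2$, $q$ odd & $2n^2+n$ & $q^n$ & $F_4(q)$ & $52$ & $q^{11}$\\
$\Sp_{2n}(q)$, $n\geq3$, $q$ even & $2n^2+n$ & $\frac12q^{2n-1}$ & $E_6(q)$, ${}^2E_6(q)$ & $78$ & $q^{12}$\\
$\Omega_{2n+1}(q)$, $n\geq3$, $q$ odd & $2n^2+n$ & $\frac12q^{2n-1}$ & $E_7(q)$ & $133$ & $q^{18}$\\
$\mathrm{P}\Omega^\pm_{2n}(q)$, $n\geq4$ & $2n^2-n$ & $q^{2n-2}$ & $E_8(q)$ & $248$ & $q^{30}$\\
\hline
\end{tabular}
\medskip
\caption{The other families, with an upper bound $d$ for $\D_0(L)$.}\label{tab:rest}
\end{table}

In each row of Table \ref{tab:rest}, the simply connected group has order greater than $q^m/2$ and center of order at most $q+1$.
Hence $|L|>q^{m-1}/3$.
Each row also satisfies $3d^4\leq q^{m-1}$, so $|L|>\D_0(L)^4$.

The same conclusion holds for $\Alt(n)$ with $n\geq7$, because $(n-1)^4<n!/2$.
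By \cite{ATLAS}, it holds for $\PSL_4(3)$, $G_2(3)$ and ${}^2F_4(2)'$, whose minimal degrees are $26$, $14$ and $26$, and for the $22$ sporadic groups outside Table \ref{tab:small}.
In view of the isomorphisms
\begin{gather*}
\PSL_2(4)\cong\PSL_2(5)\cong\Alt(5),\quad \PSL_2(9)\cong\Sp_4(2)'\cong\Alt(6),\quad \PSL_4(2)\cong\Alt(8),\\
\PSL_3(2)\cong\PSL_2(7),\quad G_2(2)'\cong\PSU_3(3),\quad {}^2G_2(3)'\cong\PSL_2(8),
\end{gather*}
every other nonabelian simple group lies in Table \ref{tab:lie} or Table \ref{tab:small}.
The unitary row of Table \ref{tab:lie} is absent from the corresponding list in \cite{BS25}, but it is needed: $\PSU_3(8)$ has minimal degree $56$ and order $5\,515\,776<56^4$.

The inequalities $d^5/|L|<b$ follow by substitution.
The two least immediate ones are as follows.
For $\PSL_2(q)$ with $q$ odd, the inequality reads $(q+1)^4<2q^3(q-1)$, which holds for $q\geq7$.
For $\PSL_3(q)$, the quotient $d^5/|L|$ is $(3,q-1)\,q^3$ times the left side of \eqref{eq:L3}, which is less than $2$ for $q=3$ and less than $1$ for $q\geq4$.

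Finally, substitution gives $d^3<|L|$ throughout Tables \ref{tab:lie} and \ref{tab:small}, except for $J_1$ and $O'N$.
For these two groups, $d^3/|L|<3<\sqrt d$.
This proves the last assertion of Lemma \ref{lem:list}.

\end{document}
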